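\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sign}{sign}

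\begin{document}

\title{Heat flow homology of the regularized free fall\\ via explicit flow lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In~\cite{FW22} Frauenfelder and Weber showed that the cascade Morse homology of
the regularized free fall has a single generator, of degree one. They inferred the
existence of the necessary heat flow lines from the topology of the $3$-sphere.

We give an elementary proof by solving their non-local heat equation in closed
form. Any two critical points on neighboring critical circles are joined by
exactly one flow line, and transversality holds along every connecting flow line.
The chain complex can then be read off for any auxiliary Morse function.
\end{abstract}

\tableofcontents

\section{Introduction}

A point mass dropped towards an attracting center reaches it in finite time, so
periodic motion on a line is possible only if collisions are regularized.
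Barutello, Ortega, and Verzini~\cite{BOV21} achieve this by a change of time which
depends on the whole orbit. The result is the non-local functional $\Bb$
in~\eqref{eq:B}. Its critical points and their indices were determined by
Frauenfelder and Weber in~\cite{FW21}.

In~\cite{FW22} the same authors associate to $\Bb$ a cascade complex in the sense
of~\cite{Fra04}. Its boundary operator counts solutions of the non-local heat
equation~\eqref{eq:heat}, and it involves an auxiliary Morse function $b$ on the
critical set. Their main result is the following theorem, for a specially
chosen~$b$.

\begin{theoremABC}\label{thm:main}
For every Morse function $b$ on $\Crit\Bb$ the cascade complex of $(\Bb,b)$ is well
defined, and its homology is
\[
   \HM_*(\Bb;\Z_2)=
   \begin{cases}\Z_2,&*=1,\\ 0,&*\ne1.\end{cases}
\]
\end{theoremABC}

\begin{proof}
Proposition~\ref{prop:complex}.
\end{proof}

Here \emph{well defined} means that the flow lines to be counted are finite in
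number, that the linearized equation is surjective along each of them, and that
$\p^2=0$.

To our knowledge the only earlier proof is the one in~\cite{FW22}. It confines the
relevant flow lines to $4$-dimensional spaces of trigonometric polynomials, on
which $\Bb$ is coercive. The isomorphism between cascade homology and singular
homology, applied to $\R^4\setminus\{0\}$, shows that their number is odd.
Transversality is obtained by placing the maxima of $b$ at regular values of an
evaluation map and comparing the kernels and the Fredholm indices of two operators.

The proof below needs neither that isomorphism, with the compactness and gluing
theory behind it, nor Sard's theorem, nor Fredholm theory. It uses Fourier series
and scalar linear differential equations of first order, and it takes only
definitions from the papers cited.

Several ingredients are known, and we reprove them. Lemma~\ref{le:crit} is
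from~\cite{FW21}. That a flow line contains only the Fourier modes between those of
its two ends is the key observation of~\cite[Prop.~4.1]{FW22}; it reappears in
Step~1 of Proposition~\ref{prop:lines}. Lemma~\ref{le:scalar} is standard. It is
also classical that normalizing a symmetric linear flow yields a gradient flow of
the Rayleigh quotient~\cite[Ch.~1]{HM94}, and such flows are used to describe
connecting orbits in~\cite{Mis95} and~\cite{KM07}. What we add are the
identities~\eqref{eq:norm} and~\eqref{eq:radial}, which reduce the non-local
equation and its linearization to the ordinary heat equation.

The appendix records the decay rate of the flow lines and their Fredholm index.
The rest of the article does not depend on it.

\bigskip\noindent
{\bf Idea of proof.}
The non-local term in the heat equation is a scalar multiple of the unknown loop
$u_s$. So $u_s$ points in the same direction as a solution $w_s$ of the ordinary
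heat equation, and only its norm remains to be found. The \textbf{sixth power} of
this norm solves a \textbf{linear} equation, which has exactly one bounded solution.

The critical set consists of circles $C_1,C_2,\dots$, and $C_k$ lies in the $k$-th
Fourier mode. For a flow line from $C_{k+1}$ to $C_k$ the solution $w$ has only two
modes. Their directions are fixed by the end points, and the ratio of their sizes
is absorbed by a shift in $s$. Thus there is exactly one flow line with given end
points. If $b$ has one minimum $m_k$ and one maximum $M_k$ on each $C_k$, this says
that $\p m_{k+1}=M_k$, and only $m_1$ survives in homology.

The linearized equation is solved in the same two steps. We first drop the
variation of the non-local coefficient, and then remove the resulting error by
adding a multiple of $u$.

\section{The functional and its critical circles}

Let $\SS^1=\R/\Z$, and let $\inner{\cdot}{\cdot}$ and $\norm{\cdot}$ be the inner
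product and the norm of $L^2=L^2(\SS^1,\R)$. We write $W^{j,2}=W^{j,2}(\SS^1,\R)$.
The operator $L=-\p_t^2$ has the eigenvalues and eigenspaces
\[
   \lambda_n=4\pi^2n^2,\qquad
   E_n=\operatorname{span}\{\cos2\pi nt,\ \sin2\pi nt\},\qquad n\ge0 .
\]
The functional of the regularized free fall is
\begin{equation}\label{eq:B}
   \Bb\colon W^{1,2}\setminus\{0\}\to\R,\qquad
   \Bb(q)=2\norm{q}^2\norm{\dot q}^2+\frac1{\norm{q}^2}.
\end{equation}
Its differential is
$d\Bb(q)\xi=4\norm{q}^2\bigl(\inner{\dot q}{\dot\xi}+\alpha(q)\inner{q}{\xi}\bigr)$,
where
\[
   \alpha(q):=R(q)-\frac1{2\norm{q}^6},\qquad
   R(q):=\frac{\norm{\dot q}^2}{\norm{q}^2}.
\]
As in~\cite{FW22} we use the metric $4\norm{q}^2\inner{\cdot}{\cdot}$ at the point
$q$. For $q\in W^{2,2}\setminus\{0\}$ we then have $\Grad\Bb(q)=Lq+\alpha(q)q$ and
\begin{equation}\label{eq:dalpha}
   d\alpha(q)\xi=\frac{2\inner{Lq-R(q)q}{\xi}}{\norm{q}^2}
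   +\frac{3\inner{q}{\xi}}{\norm{q}^8}.
\end{equation}

\begin{lemma}[Critical circles, \cite{FW21}]\label{le:crit}
The critical set of $\Bb$ is the union of the circles
\[
   C_k=\Bigl\{q\in E_k\Bigm|\norm{q}^6=\frac1{4\lambda_k}\Bigr\},
   \qquad k\in\N=\{1,2,\dots\}.
\]
Along $C_k$ the functional is Morse-Bott of index $2k-1$ and has the value
$\frac32(4\lambda_k)^{1/3}$.
\end{lemma}

\begin{proof}
A critical point solves $Lq=-\alpha(q)q$ weakly, so it lies in some $E_k$. There
$R=\lambda_k$, and the equation becomes $4\lambda_k\norm{q}^6=1$. This excludes
$k=0$ and gives $\Bb(q)=\frac32\norm{q}^{-2}$. By~\eqref{eq:dalpha} the Hessian
operator at $q\in C_k$, that is the derivative of $\Grad\Bb$, equals
$L-\lambda_k+12\lambda_k\Pi_q$, where $\Pi_q$ is the orthogonal projection onto
$\R q$. Its negative space is $E_0\oplus\dots\oplus E_{k-1}$, of dimension $2k-1$,
and its kernel is $E_k\cap q^\perp=T_qC_k$.
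\end{proof}

\section{The gradient equation and its solutions}

Let $u\colon\R\times\SS^1\to\R$ be smooth, with $u_s:=u(s,\cdot)\ne0$ for every $s$.
It is a \textbf{heat flow line} if
\begin{equation}\label{eq:heat}
   \Ff(u):=\p_su+Lu+\alpha(u_s)u=0 .
\end{equation}
It runs \textbf{from $q_-$ to $q_+$} if $u_s\to q_\pm$ in $W^{1,2}$ as
$s\to\pm\infty$. Since $\Bb$ decreases along non-constant flow lines, such a line
can run from $C_\ell$ to $C_k$ only if $\ell>k$.

\begin{lemma}[Decoupling]\label{le:decouple}
The heat flow lines are exactly the maps $u_s=y(s)^{1/6}\,w_s/\norm{w_s}$, where $w$
is a smooth solution of $\p_sw+Lw=0$ with all $w_s\ne0$, and $y$ is a positive
solution of
\begin{equation}\label{eq:y}
   y'+12R(w_s)\,y=3 .
\end{equation}
\end{lemma}

\begin{proof}
For any $u$ the function $y=\norm{u_s}^6$ satisfies
\begin{equation}\label{eq:norm}
   6\norm{u_s}^4\inner{\Ff(u)_s}{u_s}
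   =y'+6\bigl(R(u_s)+\alpha(u_s)\bigr)y
   =y'+12R(u_s)\,y-3 .
\end{equation}
If $\Ff(u)=0$, then $w_s:=\exp\bigl(\int_0^s\alpha(u_\sigma)\,d\sigma\bigr)u_s$ solves
$\p_sw+Lw=0$. As $R(w_s)=R(u_s)$, identity~\eqref{eq:norm} gives~\eqref{eq:y}.
Conversely, let $u$ be of the stated form. Then $\Ff(u)_s$ is a multiple of $u_s$,
because $\p_sw+Lw=0$. It is also orthogonal to $u_s$, by~\eqref{eq:y}
and~\eqref{eq:norm}. Hence it vanishes.
\end{proof}

\begin{proposition}[All connecting flow lines]\label{prop:lines}
Let $q_-\in C_\ell$ and $q_+\in C_k$ with $\ell>k$. The heat flow lines from $q_-$
to $q_+$ are exactly the maps
\begin{equation}\label{eq:u}
   u_s=\Bigl(3\int_{-\infty}^s\frac{d\sigma}{\norm{w_\sigma}^{12}}\Bigr)^{1/6}
   \norm{w_s}\,w_s ,
\end{equation}
where
\begin{equation}\label{eq:w}
   w_s=\sum_{n=k}^{\ell}e^{-\lambda_ns}v_n,\qquad
   v_n\in E_n,\quad v_k\in\R_{>0}\,q_+,\quad v_\ell\in\R_{>0}\,q_- .
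\end{equation}
If $\ell=k+1$, there is exactly one of them up to a shift in $s$.
\end{proposition}

\begin{proof}
We determine the pairs $(w,y)$ in Lemma~\ref{le:decouple} for which both the
direction and the norm of $u_s$ have the required limits.

\smallskip\noindent
{\bf Step 1.} \emph{The direction.}
Projecting $\p_sw+Lw=0$ to each $E_n$ gives $w_s=\sum_{n\ge0}e^{-\lambda_ns}v_n$ with
$v_n\in E_n$. Suppose that $w_s/\norm{w_s}\to q_\pm/\norm{q_\pm}$ as $s\to\pm\infty$.
The $E_k$-component of $w_s/\norm{w_s}$ is a positive multiple of $v_k$, so
$v_k\in\R_{>0}\,q_+$. For $n<k$ the norms of the $E_n$- and $E_k$-components have the
ratio $e^{(\lambda_k-\lambda_n)s}\norm{v_n}/\norm{v_k}$. This must tend to zero as
$s\to+\infty$, so $v_n=0$. In the same way the limit $s\to-\infty$ gives
$v_\ell\in\R_{>0}\,q_-$ and $v_n=0$ for $n>\ell$. Thus $w$ has the form~\eqref{eq:w}.

Conversely, in~\eqref{eq:w} the first term dominates as $s\to+\infty$ and the last
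one as $s\to-\infty$. So $w_s/\norm{w_s}\to q_\pm/\norm{q_\pm}$ in the finite
dimensional space $E_k\oplus\dots\oplus E_\ell$.

\smallskip\noindent
{\bf Step 2.} \emph{The norm.}
Fix $w$ as in~\eqref{eq:w}. Then $R(w_s)\ge\lambda_k>0$, with limit $\lambda_\ell$ at
$-\infty$ and limit $\lambda_k$ at $+\infty$. The difference of two distinct solutions
of~\eqref{eq:y} is therefore unbounded as $s\to-\infty$, and the only bounded
solution is
\[
   y(s)=3\int_0^\infty\exp\Bigl(-12\int_{s-\tau}^sR(w_\sigma)\,d\sigma\Bigr)d\tau>0 .
\]
By dominated convergence it tends to $1/(4\lambda_\ell)=\norm{q_-}^6$ at $-\infty$ and
to $1/(4\lambda_k)=\norm{q_+}^6$ at $+\infty$. So each $w$ in~\eqref{eq:w} yields
exactly one flow line from $q_-$ to $q_+$. Since
$\frac{d}{ds}\log\norm{w_s}=-R(w_s)$, the integrand equals
$\norm{w_s}^{12}/\norm{w_{s-\tau}}^{12}$, which gives~\eqref{eq:u}.

\smallskip\noindent
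{\bf Step 3.} \emph{Neighboring circles.}
For $\ell=k+1$ we have $w_s=a_-e^{-\lambda_{k+1}s}q_-+a_+e^{-\lambda_ks}q_+$ with
$a_\pm>0$. A shift in $s$ makes $a_-=a_+$, and a positive constant factor in $w$ does
not change $u$. So every flow line is a shift of the one with $a_-=a_+=1$.
\end{proof}

\section{Linearization and transversality}

Let $u$ be a heat flow line from $q_-\in C_\ell$ to $q_+\in C_k$, where $\ell>k$.
Fix $\delta\in(0,4\pi^2)$. For a Hilbert space $H$ let $L^2_\delta(\R,H)$ be the
space of maps $f$ for which $\norm{f}_\delta:=\norm{e^{\delta|s|}f}_{L^2(\R,H)}$ is
finite, and let $W^{1,2}_\delta(\R,H)$ consist of those with
$f,f'\in L^2_\delta(\R,H)$. We omit $H$ if $H=\R$. The linearization of $\Ff$ at $u$
acts between the spaces\footnote{The weight is equivalent to the one in~\cite{FW22}.
The arXiv version of that paper prints $W^{1,2}_\delta(\R,W^{1,2})$ in the definition
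of the domain. We read this as $W^{1,2}_\delta(\R,L^2)$, which is the parabolic
domain that matches the target $\Ll$.}
\[
   \Ww:=L^2_\delta(\R,W^{2,2})\cap W^{1,2}_\delta(\R,L^2),\qquad
   \Ll:=L^2_\delta(\R,L^2),
\]
and is given by
\begin{equation}\label{eq:D}
   D_u\xi=D^0\xi+\bigl(d\alpha(u_s)\xi_s\bigr)u,\qquad
   D^0:=\p_s+L+\alpha(u_s).
\end{equation}
By Proposition~\ref{prop:lines} the loops $u_s$ stay in a compact subset of
$(E_k\oplus\dots\oplus E_\ell)\setminus\{0\}$. Hence $\alpha(u_s)$, the functionals
$d\alpha(u_s)$ on $L^2$, and the $W^{2,2}$ norms of $u_s$ and $\p_su_s$ are bounded
uniformly in $s$. In particular $D^0,D_u\colon\Ww\to\Ll$ are bounded, and $gu\in\Ww$
for every $g\in W^{1,2}_\delta(\R)$.

\begin{lemma}[Scalar equations]\label{le:scalar}
Let $a\colon\R\to\R$ be continuous with finite limits at $\pm\infty$. Set
$c_-:=a(-\infty)+\delta$ and $c_+:=a(+\infty)-\delta$. The operator
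\[
   T_a:=\tfrac{d}{ds}+a\colon W^{1,2}_\delta(\R)\to L^2_\delta(\R)
\]
is bijective if $c_-c_+>0$. It is surjective with $1$-dimensional kernel if
$c_-<0<c_+$.
\end{lemma}

\begin{proof}
Multiplication by $e^{\delta|s|}$ conjugates $T_a$ to
$\frac{d}{ds}+c\colon W^{1,2}(\R)\to L^2(\R)$, where $c(s)=a(s)-\delta\sign s$ has
the limits $c_\pm$. A solution of $x'+cx=f$ is
\[
   x(s)=\int_{s_0}^s\exp\Bigl(-\int_\sigma^sc\Bigr)f(\sigma)\,d\sigma,\qquad
   s_0:=\begin{cases}
   -\infty,&c_\pm>0,\\ +\infty,&c_\pm<0,\\ 0,&c_-<0<c_+ .
   \end{cases}
\]
In each case there are $K,\varepsilon>0$ such that the exponential is at most
$Ke^{-\varepsilon|s-\sigma|}$ for $\sigma$ between $s_0$ and $s$. So $x\in L^2(\R)$ by
Young's inequality, and then $x'=f-cx\in L^2(\R)$. The homogeneous solution
$\exp(-\int_0^sc)$ lies in $W^{1,2}(\R)$ in the third case and is unbounded in the
other two.
\end{proof}

\begin{proposition}[Automatic transversality]\label{prop:onto}
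The operator $D_u\colon\Ww\to\Ll$ is surjective.
\end{proposition}

\begin{proof}
Let $f\in\Ll$.

\smallskip\noindent
{\bf Step 1.} \emph{There is $\zeta\in\Ww$ with $D^0\zeta=f$.}
Expand $f=\sum_jf_j(s)e_j$ in an orthonormal eigenbasis of $L$. On the coefficient of
$e_j\in E_n$ the operator $D^0$ acts as $T_a$ with $a=\lambda_n+\alpha(u_s)$. Here
$c_-=\lambda_n-\lambda_\ell+\delta$ and $c_+=\lambda_n-\lambda_k-\delta$. Distinct
eigenvalues differ by more than $\delta$, so
\begin{equation}\label{eq:signs}
   c_\pm<0\ \text{ if }n\le k,\qquad
   c_-<0<c_+\ \text{ if }k<n<\ell,\qquad
   c_\pm>0\ \text{ if }n\ge\ell .
\end{equation}
Lemma~\ref{le:scalar} provides $x_j\in W^{1,2}_\delta(\R)$ with
$x_j'+(\lambda_n+\alpha(u_s))x_j=f_j$. Multiply this equation by $e^{2\delta|s|}x_j$
and integrate by parts to get
\[
   (\lambda_n-K)\norm{x_j}_\delta\le\norm{f_j}_\delta,\qquad
   K:=\delta+\sup_s|\alpha(u_s)| .
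\]
For all but finitely many $j$ we have $\lambda_n\ge2K$. Then
$\lambda_n\norm{x_j}_\delta\le2\norm{f_j}_\delta$ and, by the equation,
$\norm{x_j'}_\delta\le4\norm{f_j}_\delta$. Thus $\zeta:=\sum_jx_je_j$ converges in
$\Ww$, and $D^0\zeta=f$.

\smallskip\noindent
{\bf Step 2.} \emph{Correction by a multiple of $u$.}
We have $\p_su+Lu+\alpha(u_s)u=0$, and $d\alpha(u_s)u_s=3\norm{u_s}^{-6}$
by~\eqref{eq:dalpha}. Therefore
\begin{equation}\label{eq:radial}
   D_u(gu)=\bigl(g'+3\norm{u_s}^{-6}g\bigr)u
   \qquad\text{for }g\in W^{1,2}_\delta(\R).
\end{equation}
The limits of $3\norm{u_s}^{-6}$ are $12\lambda_\ell$ and $12\lambda_k$, and both
exceed $\delta$. So Lemma~\ref{le:scalar} provides $g\in W^{1,2}_\delta(\R)$ with
$g'+3\norm{u_s}^{-6}g=-d\alpha(u_s)\zeta_s$. By~\eqref{eq:D} and~\eqref{eq:radial}
we get $D_u(\zeta+gu)=f$.
\end{proof}

\section{The cascade complex}

We recall the definition from~\cite[App.~A]{Fra04}; see also~\cite[\S3]{BH13}. Let
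$b$ be any Morse function on $\Crit\Bb=\bigcup_kC_k$. The $\Z_2$-vector space
$\CM_*(\Bb,b;\Z_2)$ has the critical points of $b$ as a basis, graded by the sum of
the indices of $\Bb$ and $b$. By Lemma~\ref{le:crit} the generators of degree $2k-1$
are the local minima of $b$ on $C_k$, and those of degree $2k$ are the local maxima
on $C_k$. There are none in degrees $\le0$.

A \textbf{flow line with $r\ge1$ cascades} from a generator $p$ to a generator $p'$ is
a sequence of $r$ non-constant heat flow lines between critical points. The first
starts in the unstable manifold of $p$ for $-\nabla b$, and the last ends in the
stable manifold of $p'$. The end of each is joined to the start of the next by the
flow of $-\nabla b$ for a finite time $\ge0$. A flow line with zero cascades is a flow
line of $-\nabla b$ from $p$ to $p'$. All flow lines are taken up to shift. If $p'$
has degree one less than $p$, the coefficient of $p'$ in $\p p$ is the number, modulo
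two, of flow lines from $p$ to $p'$ with any number of cascades.

\section{Proof of the main theorem}

\begin{proposition}[Boundary operator and homology]\label{prop:complex}
For every $b$ the flow lines counted in $\p p$ are transverse and finite in number.
Let $\Sigma_k$ be the sum of all local maxima on $C_k$, and set $\Sigma_0:=0$. For a
local minimum $m$ and a local maximum $M$ on $C_k$ we have
\begin{equation}\label{eq:boundary}
   \p m=\Sigma_{k-1},\qquad \p M=m'+m'',
\end{equation}
where $m'$ and $m''$ are the minima, possibly equal, on either side of $M$. Moreover
$\p^2=0$, and the homology is one copy of $\Z_2$, generated by any local minimum on
$C_1$.
\end{proposition}

\begin{proof}
Each cascade strictly lowers the label $k$ of the circle. So a flow line from a
maximum $M\in C_k$ to a minimum on $C_k$ has no cascade. It is one of the two arcs
leaving $M$, which are transverse since the stable manifold of a minimum is open in
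$C_k$. This gives $\p M$.

For the same reason a flow line from a minimum $m\in C_k$ to a maximum
$M\in C_{k-1}$ has exactly one cascade. The unstable manifold of $m$ is $\{m\}$ and the
stable manifold of $M$ is $\{M\}$, so this cascade is a heat flow line from $m$ to
$M$. There is exactly one by Proposition~\ref{prop:lines}, and it is transverse by
Proposition~\ref{prop:onto}. This gives $\p m$ for $k\ge2$. For $k=1$ we have $\p m=0$
because there are no generators of degree zero.

By~\eqref{eq:boundary} a chain of degree $2k$ is a cycle if and only if neighboring
maxima have equal coefficients. So the cycles are $0$ and $\Sigma_k$, and these are
also the boundaries. In degree $2k-1$ the boundaries are the sums of an even number of
minima on $C_k$. For $k\ge2$ these are also the cycles, since $\Sigma_{k-1}\ne0$. In
degree $1$ every chain is a cycle, and the quotient by the even sums is $\Z_2$. In
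particular every boundary is a cycle, that is $\p^2=0$.
\end{proof}

\appendix
\section{Exponential decay and Fredholm index}

Both statements below are familiar from general Morse-Bott theory. Here they follow
directly from the formulas above.

\begin{lemma}
Let $u$ be a heat flow line from $q_-\in C_\ell$ to $q_+\in C_k$, where $\ell>k$, and
let $\kappa:=4\pi^2$. Then
\begin{itemize}
\item[a)] $u_s-q_\pm$ and $\p_su_s$ are $O(e^{-\kappa|s|})$ as $s\to\pm\infty$;
\item[b)] $D_u$ is Fredholm of index $\dim\ker D_u=2(\ell-k)-1$.
\end{itemize}
In particular $\ker D_u=\R\,\p_su$ if $\ell=k+1$.
\end{lemma}

\begin{proof}
a) By~\eqref{eq:w} the direction $w_s/\norm{w_s}$ converges at the stated rate. Hence
$|R(w_s)-\lambda_k|\le Ke^{-\kappa s}$ on $\R$ for some $K$. The function
$z=y-1/(4\lambda_k)$ is the bounded solution of $z'+12Rz=3(1-R/\lambda_k)$, so
\[
   |z(s)|\le\frac{3K}{\lambda_k}\int_0^\infty
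   e^{-12\lambda_k\tau}e^{-\kappa(s-\tau)}\,d\tau=O(e^{-\kappa s}).
\]
At $-\infty$ use $z=y-1/(4\lambda_\ell)$ and replace $\kappa$ by $-\kappa$. The
estimate for $\p_su$ then follows from~\eqref{eq:heat}.

b) Both $D_u$ and $D^0$ map the subspace $W^{1,2}_\delta(\R)\,u\subset\Ww$ into
$L^2_\delta(\R)\,u\subset\Ll$, and by~\eqref{eq:D} they induce the same map $\bar D$
between the quotients. On the subspace $D_u$ is bijective, by~\eqref{eq:radial} and
Lemma~\ref{le:scalar}. Hence $\ker D_u\cong\ker\bar D$.

The operator $D^0$ acts on the subspace as $T_0=\frac{d}{ds}$, which is injective. The
image of $T_0$ is the hyperplane of all $h\in L^2_\delta(\R)$ with $\int_\R h=0$.
Indeed, this condition is necessary, and under it the primitive
$\int_{-\infty}^sh=-\int_s^\infty h$ lies in $L^2_\delta(\R)$ by Young's inequality on
each half line. Since $D^0\colon\Ww\to\Ll$ is surjective, the snake lemma gives an
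exact sequence
\[
   0\to\ker D^0\to\ker\bar D\to\coker T_0\cong\R\to0 .
\]
By~\eqref{eq:signs} and Lemma~\ref{le:scalar} we have $\dim\ker D^0=2(\ell-k-1)$.
Together with Proposition~\ref{prop:onto} this proves b).
\end{proof}

\begin{thebibliography}{BOV21}
\addcontentsline{toc}{section}{References}

\bibitem[BH13]{BH13}
A.~Banyaga and D.~E. Hurtubise.
Cascades and perturbed Morse-Bott functions.
\emph{Algebr. Geom. Topol.} 13 (2013), 237--275. arXiv:1110.4609.

\bibitem[BOV21]{BOV21}
V.~Barutello, R.~Ortega, and G.~Verzini.
Regularized variational principles for the perturbed Kepler problem.
\emph{Adv. Math.} 383 (2021), 107694.

\bibitem[Fra04]{Fra04}
U.~Frauenfelder.
The Arnold-Givental conjecture and moment Floer homology.
\emph{Int. Math. Res. Not.} 2004, no.~42, 2179--2269. arXiv:math/0309373.

\bibitem[FW21]{FW21}
U.~Frauenfelder and J.~Weber.
The regularized free fall I -- Index computations.
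arXiv:2102.01688, 2021.

\bibitem[FW22]{FW22}
U.~Frauenfelder and J.~Weber.
The regularized free fall II. Homology computation via heat flow.
\emph{Topol. Methods Nonlinear Anal.} 60 (2022), 343--361. arXiv:2107.12175.

\bibitem[HM94]{HM94}
U.~Helmke and J.~B. Moore.
\emph{Optimization and Dynamical Systems}.
Springer, London, 1994.

\bibitem[KM07]{KM07}
P.~Kronheimer and T.~Mrowka.
\emph{Monopoles and Three-Manifolds}.
Cambridge University Press, 2007.

\bibitem[Mis95]{Mis95}
K.~Mischaikow.
Global asymptotic dynamics of gradient-like bistable equations.
\emph{SIAM J. Math. Anal.} 26 (1995), 1199--1224.

\end{thebibliography}

\end{document}
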